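# A Short Proof that Sleep-Wake Scheduling of Low-Power Status Updates is Near-Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the problem of minimizing the weighted peak age of information of battery-powered sources that share a channel through carrier sensing and sleep-wake scheduling. Bedewy, Sun, Singh, and Shroff gave a closed-form solution to this non-convex problem. They bounded its optimality gap for short sensing times, using separate arguments for the energy-adequate and energy-scarce regimes. We prove both bounds by one elementary argument that solves no auxiliary optimization problem. The argument applies to every sensing time, lowers the leading constant in the energy-scarce regime by at least a third, and gives an approximation ratio that does not depend on the number of sources, their weights, or their batteries.

## 1 Introduction

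A monitor that acts on sensor readings needs those readings to be recent. This requirement is measured by the *age of information* (AoI) [4], the time since the newest delivered update was generated. Battery-powered sensors face a competing requirement: they must sleep to save energy, and their information grows older while they do.

Bedewy, Sun, Singh, and Shroff [1] studied this trade-off for $M$ sources contending for one access point (AP). Their main result is that an explicit choice of sleep parameters is nearly optimal when the ratio $\epsilon$ of the sensing time to the mean transmission time is small. The gap is $O(\sqrt\epsilon)$ when the sources have enough energy to keep the channel busy, and $O(\epsilon)$ when they do not.

We give a short proof of this result. Each source has a target share of the channel, and no feasible design has a smaller weighted age than these targets would give without collisions. In both regimes, the solution of [1] divides every target by a common factor $1+\delta$, and $\delta$ also bounds the collision exponent of every source. This one fact gives both feasibility and near-optimality.

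### 1.1 Related Works

The sleep-wake mechanism, together with its access probability and energy formulas, is due to Chen et al. [3]. The age problem, its solution, and the near-optimality theorems are from [1]. The proof there takes seven lemmas and four appendices. In the energy-adequate regime, it solves a two-layer relaxation by the Karush-Kuhn-Tucker (KKT) conditions and then passes to a limit in the outer layer. In the energy-scarce regime, it solves a different relaxation by a second KKT computation. Each regime also has its own feasibility argument and its own Taylor expansions. The journal version [2] states the same theorems with the same constants, and again proves them one regime at a time. We are not aware of another proof.

Several of our ingredients are borrowed. From [1] we keep the plan of comparing an upper bound with a lower bound, and the two elementary estimates of the energy consumption in (10) below. Writing peak age as a weighted sum of reciprocal channel shares follows Talak, Karaman, and Modiano [5], and these shares are implicit in the inner layer of [1]. Lemma 4.2 is the standard optimality certificate for water-filling (cf. [6, Section 5.5.3]), which we verify directly. Wang, Sheng, and Zhang [7] recently used a water-filling lower bound for periodic wake schedules, a different model with no contention.

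### 1.2 Key Contributions

- We prove both near-optimality theorems of [1], for the same solution and including its feasibility, from two short lemmas that cover both regimes. The simplification comes from the single relation (14), and from applying the lower bound directly to channel shares.
- We obtain explicit bounds for every $\epsilon>0$ (Theorems 3.1 and 3.2). They imply the asymptotic bounds of [1], with a smaller constant in the energy-scarce regime.
- We deduce an approximation ratio that depends only on $\epsilon$, and recover the three corollaries of [1] (Corollaries 3.3 and 3.4).

## 2 Model and Formulation

### 2.1 Network Model and Sleep-wake Scheduling

We recall the model of [1, 3]. Transmission and collision events have i.i.d. durations with finite mean $\mathbb E[T]$. Source $l\in\{1,\dots,M\}$ sleeps for independent exponential periods of mean $\mathbb E[T]/r_l$. When it wakes, it senses the channel for a time $t_s>0$ and sends a fresh update if the channel appears idle. Transmissions that begin within $t_s$ of each other collide. We write

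$$
\epsilon=\frac{t_s}{\mathbb E[T]},\qquad \mathbf r=(r_1,\dots,r_M),\qquad S=\sum_{i=1}^M r_i .
$$

### 2.2 Peak Age and Energy Constraint

Source $l$ has a weight $w_l>0$. Let $W=\sum_l w_l$. In units of $\mathbb E[T]$, the total weighted average peak age is

$$
\bar\Delta(\mathbf r)=W+\sum_{l=1}^M w_l\,\frac{1+S}{r_l}\,e^{\epsilon(S-r_l)}. \tag{1}
$$

The fraction of time that source $l$ spends transmitting is

$$
\sigma_l(\mathbf r)=\frac{(1-e^{-\epsilon r_l})S+r_le^{-\epsilon r_l}}{1+S}. \tag{2}
$$

Its battery allows this fraction to be at most a given number $b_l>0$. Let $B=\sum_l b_l$.

### 2.3 Problem Formulation

Problem **1** of [1] is

$$
\bar\Delta_{\rm opt}=\inf\big\{\bar\Delta(\mathbf r):\ r_l>0\ \text{ and }\ \sigma_l(\mathbf r)\le b_l\ \text{ for all } l\big\}. \tag{3}
$$

The theorems below are statements about (1)–(3), and their proofs use nothing else about the network.

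## 3 Main Results

In both regimes, the solution of [1] has the form

$$
r_l^\star=a_lx^\star,\qquad a_l=\min\{b_l,\beta^\star\sqrt{w_l}\}. \tag{4}
$$

We set $C_1=\sum_l w_l/a_l$. Neither $a_l$ nor $C_1$ depends on $\epsilon$. Order notation refers to $\epsilon\to0$ with the other parameters fixed, and $O(\cdot)$ denotes an upper bound.

### 3.1 Energy-adequate Regime

For $B\ge1$, the parameters in (4) are defined by

$$
x^\star=-\frac12+\sqrt{\frac14+\frac1\epsilon},\qquad \sum_{l=1}^M\min\{b_l,\beta^\star\sqrt{w_l}\}=1. \tag{5}
$$

A root $\beta^\star>0$ exists because the sum is continuous in $\beta^\star$, vanishes at $0$, and equals $B$ for large $\beta^\star$. Any root may be used.

**Theorem 3.1 (Near-optimality).** *Let $B\ge1$. For every $\epsilon>0$, the vector $\mathbf r^\star$ given by (4) and (5) is feasible, and*

$$
0\le\bar\Delta(\mathbf r^\star)-\bar\Delta_{\rm opt}\le\big(e^{2(\sqrt\epsilon+\epsilon)}-1\big)C_1=2\sqrt\epsilon\,C_1+O(\epsilon). \tag{6}
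$$

*Proof.* See Section 4. ∎

This contains Theorem 3.1 of [1], where the bound is $2\sqrt\epsilon\,C_1+o(\sqrt\epsilon)$.

### 3.2 Energy-scarce Regime

For $B<1$, put $d=1-B$ and $m=B-\min_j b_j$. The parameters in (4) are defined in [1] by

$$
\beta^\star=\sum_{i=1}^M\frac1{\sqrt{w_i}},\qquad x^\star=\frac{\min_l c_l}{d},\qquad
c_l=\frac{2b_ld^2}{b_ld^2+\sqrt{b_l^2d^4+4b_l^2d^2(B-b_l)\epsilon}}. \tag{7}
$$

Here $\beta^\star\sqrt{w_l}\ge1>b_l$, so $a_l=b_l$. Cancelling $b_ld$ in $c_l$ shows that the minimum is attained at the smallest $b_l$, and that

$$
\frac1{x^\star}=\frac{d+\sqrt{d^2+4\epsilon m}}{2}. \tag{8}
$$

**Theorem 3.2 (Near-optimality).** *Let $B<1$. For every $\epsilon>0$, the vector $\mathbf r^\star$ given by (4) and (7) is feasible, and*

$$
0\le\bar\Delta(\mathbf r^\star)-\bar\Delta_{\rm opt}\le\big(e^{2\epsilon m/d}-1\big)C_1=\frac{2m}{d}\,C_1\epsilon+O(\epsilon^2). \tag{9}
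$$

*Proof.* See Section 4. ∎

This contains Theorem 3.3 of [1], where the bound is $C_2\epsilon+o(\epsilon)$ with $C_2=(3B-\min_jb_j)\,C_1/d$. Indeed, $2m\le\frac23(3B-\min_jb_j)$, so the coefficient of $\epsilon$ in (9) is at most $\frac23C_2$.

### 3.3 Discussion

The constants in (6) and (9) can be large when there are many sources or small batteries. The relative error, however, is controlled by $\epsilon$ alone.

**Corollary 3.3 (Uniform and asymptotic optimality).** *In both regimes and for every $\epsilon>0$,*

$$
\bar\Delta(\mathbf r^\star)\le e^{2(\sqrt\epsilon+\epsilon)}\,\bar\Delta_{\rm opt}.
$$

*As $\epsilon\to0$, both $\bar\Delta(\mathbf r^\star)$ and $\bar\Delta_{\rm opt}$ converge to $W+C_1$.*

For the value $\epsilon=0.008$ quoted in [1] for sensor networks, this ratio is below $1.22$.

The second consequence concerns a synchronized scheduler, which gives each transmission to source $l$ with probability $p_l$. Its design problem in [1] is to minimize $W+\sum_lw_l/p_l$ subject to $0<p_l\le b_l$ and $\sum_lp_l=1$.

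**Corollary 3.4 (Synchronized schedulers).** *If $B\ge1$, the optimal value of this problem equals $\lim_{\epsilon\to0}\bar\Delta_{\rm opt}$.*

Both corollaries are proved at the end of Section 4.

## 4 Proofs of the Main Results

We treat the two regimes together. In each of them,

$$
A:=\sum_{l=1}^M a_l=\min\{1,B\}.
$$

For any positive vector $\mathbf r$, define the *share* and the *collision exponent* of source $l$ by

$$
p_l=\frac{r_l}{1+S},\qquad z_l=\epsilon(S-r_l)\ge0 .
$$

The numerator of (2) equals $r_l+(1-e^{-\epsilon r_l})(S-r_l)$, and $0\le1-e^{-u}\le u$ for $u\ge 0$. Hence

$$
\bar\Delta(\mathbf r)=W+\sum_{l=1}^M\frac{w_l}{p_l}\,e^{z_l},\qquad p_l\le\sigma_l\le p_l(1+z_l). \tag{10}
$$

The proof has three steps.

**Step 1: Feasibility and the upper bound.** Define

$$
\delta=\frac1{x^\star}-(1-A). \tag{11}
$$

We need only the quadratic equation that $x^\star$ solves. If $B\ge1$, then $\delta=1/x^\star$, and (5) gives

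$$
\epsilon x^\star(x^\star+1)=1,\qquad\text{so}\qquad \delta=\epsilon x^\star+\epsilon. \tag{12}
$$

If $B<1$, then $\delta+d=1/x^\star$, and (8) gives

$$
\delta(\delta+d)=\epsilon m,\qquad\text{so}\qquad \delta=\epsilon m x^\star. \tag{13}
$$

**Lemma 4.1.** *The vector $\mathbf r^\star$ is feasible, and $\bar\Delta(\mathbf r^\star)\le W+e^{2\delta}C_1$.*

*Proof.* At $\mathbf r^\star$ we have $S=Ax^\star$, and therefore

$$
p_l=\frac{a_l}{1+\delta},\qquad z_l=\epsilon x^\star(A-a_l)\le\delta. \tag{14}
$$

The first relation follows from (11). The inequality follows from (12) and $A-a_l\le1$ if $B\ge1$, and from (13) and $A-a_l\le m$ if $B<1$. Substituting (14) into (10), we get

$$
\sigma_l\le p_l(1+\delta)=a_l\le b_l,\qquad
\bar\Delta(\mathbf r^\star)\le W+(1+\delta)e^{\delta}C_1\le W+e^{2\delta}C_1. \qquad ∎
$$

**Step 2: The lower bound.**

**Lemma 4.2.** *If $0<p_l\le b_l$ for all $l$ and $\sum_lp_l\le1$, then $\sum_lw_l/p_l\ge C_1$.*

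*Proof.* Write $\beta=\beta^\star$. For each $l$, we claim that

$$
\frac{w_l}{p_l}-\frac{w_l}{a_l}=\frac{w_l}{a_lp_l}\,(a_l-p_l)\ \ge\ \frac{a_l-p_l}{\beta^2}.
$$

If $p_l\le a_l$, this holds because $a_lp_l\le a_l^2\le\beta^2w_l$. If $p_l>a_l$, then $a_l<b_l$, so $a_lp_l>a_l^2=\beta^2w_l$, and it holds because $a_l-p_l<0$. Now sum over $l$. The right-hand sides have a nonnegative sum, since $\sum_lp_l\le\min\{1,B\}=\sum_la_l$. ∎

For every feasible $\mathbf r$, the shares satisfy $p_l\le\sigma_l\le b_l$ and $\sum_lp_l=S/(1+S)<1$. Since $e^{z_l}\ge1$, (10) and Lemma 4.2 give $\bar\Delta(\mathbf r)\ge W+C_1$.

**Step 3: The gap.** Steps 1 and 2 show that

$$
W+C_1\ \le\ \bar\Delta_{\rm opt}\ \le\ \bar\Delta(\mathbf r^\star)\ \le\ W+e^{2\delta}C_1. \tag{15}
$$

The gap is therefore at most $(e^{2\delta}-1)C_1$. If $B\ge1$, then (12) gives $\epsilon (x^\star)^2\le1$, and hence $\delta\le\sqrt\epsilon+\epsilon$. This proves Theorem 3.1. If $B<1$, then (13) gives $\delta\le\epsilon m/d$. This proves Theorem 3.2. ∎

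**The corollaries.** If $B<1$, then (13) also gives $\delta^2\le\epsilon m\le\epsilon$. Thus $\delta\le\sqrt\epsilon+\epsilon$ in both regimes, and Corollary 3.3 follows from (15). If $B\ge1$, Lemma 4.2 shows that the synchronized objective is at least $W+C_1$, and the feasible choice $p_l=a_l$ attains this value. Together with Corollary 3.3, this proves Corollary 3.4. ∎

## 5 Conclusions

The near-optimality theorems of [1] reduce to two facts that hold in both energy regimes. First, no feasible design improves on the collision-free value of the target shares $a_l$. Second, the solution of [1] scales these shares by $1/(1+\delta)$ and keeps every collision exponent at most $\delta$. The regimes differ only in the quadratic equation that determines $\delta$, which accounts for the two rates $\sqrt\epsilon$ and $\epsilon$.

## References

[1] A. M. Bedewy, Y. Sun, R. Singh, and N. B. Shroff. Optimizing information freshness using low-power status updates via sleep-wake scheduling. In *Proc. ACM MobiHoc*, 2020. arXiv:1910.00205 (2019); theorem numbers refer to this preprint.

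[2] A. M. Bedewy, Y. Sun, R. Singh, and N. B. Shroff. Low-power status updates via sleep-wake scheduling. *IEEE/ACM Transactions on Networking*, 2021. arXiv:2102.02846.

[3] S. Chen, T. Bansal, Y. Sun, P. Sinha, and N. B. Shroff. Life-Add: Lifetime adjustable design for WiFi networks with heterogeneous energy supplies. In *Proc. WiOpt*, 2013. arXiv:1305.4993.

[4] S. Kaul, R. D. Yates, and M. Gruteser. Real-time status: How often should one update? In *Proc. IEEE INFOCOM*, 2012.

[5] R. Talak, S. Karaman, and E. Modiano. Optimizing information freshness in wireless networks under general interference constraints. In *Proc. ACM MobiHoc*, 2018. arXiv:1803.06467.

[6] S. Boyd and L. Vandenberghe. *Convex Optimization*. Cambridge University Press, 2004.

[7] H. Wang, B. Sheng, and X. Zhang. Age-optimal Target Wake Time: Provably good wake schedules for energy-constrained Wi-Fi status updating. arXiv:2608.21596, 2026.
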